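# Exact parity order and selection rules in the 1D Extended Bose-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phases of the three-body constrained extended Bose-Hubbard chain have been labelled by three nonlocal order parameters, on the basis of bosonization and numerics. We prove that the odd parity order exists, without assuming a spectral gap. For $U\le-17t+\min(V,0)$ it exceeds an explicit positive constant in every ground state, for all string lengths, system sizes, even particle numbers and external potentials. The same bound holds for the even parity at unit filling when $U\ge17t+4|V|$. The method also controls the single-particle gap and the one-body correlations in any dimension. Finally, we derive the allowed combinations of the three orders from translation and reflection symmetry. They are the five proposed earlier and a sixth, which signals bond order.

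> In a superfluid of pairs, unpaired bosons should appear only in close couples, so that even a very long stretch of the chain almost always holds an even number of particles. We prove this for strong attraction, although the pairs themselves may move at no energy cost. We also determine which hidden orders can coexist and which symmetry their coexistence breaks.

## I. INTRODUCTION

Interacting lattice bosons form phases that no local order parameter tells apart. In one dimension the Mott insulator (MI) and the Haldane insulator (HI) are recognized by parity and string order [1,2], and parity order has been measured in site-resolved images [3]. When at most two bosons may share a site, attraction produces a pair superfluid (PSF) [4], for which an odd parity order was proposed in [5]. Cuzzuol and Montorsi [6] used these three orders to label the unit-filling phase diagram, including the superfluid (SF) and the density wave (DW). Their classification rests on bosonization and on density matrix renormalization group data at finite string length.

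Rigorous results on such orders mostly need a gap. This applies to expansions around isolated ground states [7], to Levin's order-disorder theorem [8], and to the selection rules for internal symmetries [9]. Bootstrap bounds certify one target string at a time [10]. These tools do not reach the PSF, where the pairs are mobile and a gap is forbidden at irrational filling [11]. Two recent works do allow gapless excitations. Yin and Lucas prove symmetry breaking in certain gapless magnets [12], and Grover proves charge and spin gaps in the strongly coupled fermionic Hubbard model [13]. We know of no earlier proof of parity order in the paired regime.

Here we give one. On a ring with hopping $t$, on-site interaction $U$ and neighbor interaction $V$, put $u=-U+\min(V,0)$. For $u>16t$, every ground state with an even number of bosons satisfies

$$
\langle O_P^{(o)}(j)\rangle\ \ge\ c(u)\equiv\frac{u(u-16t)-16t^2}{u(u-16t)+16t^2}\qquad\text{for all }j. \tag{1}
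$$

Thus $c(17t)=1/33$, $c(20t)=2/3$, and $1-c(u)\simeq32t^2/u^2$ at large $u$. We also turn the table of orders of [6] into a theorem.

The proof sums over world lines of defects, as Aizenman et al. did for a Mott phase [14]. There the defects move on a single classical configuration. Here the background of pairs is exponentially degenerate at $t=0$. We leave it unexpanded and control it by the variational principle.

## II. MODEL

Consider a graph with $L$ sites, each having at most $z$ neighbors. The occupations are $n_i\in\{0,1,2\}$, and $s_i=n_i-1$. The Hamiltonian is

$$
H=\sum_{\ell}h_\ell+D,\qquad D=\frac U2\sum_i s_i^2+\sum_{i<j}V_{ij}s_is_j+\sum_iw_is_i . \tag{2}
$$

On the link $\ell=\{i,j\}$ the hopping is $h_\ell=-t_{ij}b_i^\dagger b_j+\text{h.c.}$, with $|t_{ij}|\le t$. In the sectors with one, two and three bosons on the link, $h_\ell$ has norm $|t_{ij}|$, $2|t_{ij}|$ and $2|t_{ij}|$. Hence $\|h_\ell\|\le2t$.

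By *the ring* we mean the periodic chain with $t_{i,i+1}=t>0$, $V_{i,i+1}=V$, no other couplings, and $w_i=0$. This is the model of [6], up to an affine function of the conserved particle number $N$.

At fixed $N$ the ring has a unique ground state, by the Perron-Frobenius theorem. Any subsequential limit $L\to\infty$ is therefore invariant under translations and reflections. We call the distribution of $(s_i)_{i\in\mathbb Z}$ in such a limit a *limit law*. A law is ergodic if it is not a mixture of distinct translation-invariant laws. The equal mixture of the two DW patterns is ergodic, whereas a phase-separated state is not.

## III. NONLOCAL ORDER PARAMETERS

The even and odd parity operators are

$$
O_P^{(e)}(j)=\prod_{i=0}^{j-1}(-1)^{s_i},\qquad O_P^{(o)}(j)=\prod_{i=0}^{j-1}(-1)^{n_i}.
$$

They differ only by the factor $(-1)^j$, so they must be distinguished by averaging over $j$ [5]. Write $\overline{a_j}=\lim_{J}J^{-1}\sum_{j=1}^Ja_j$. For a translation-invariant law $\mu$ define

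$$
C_e=\overline{\langle O_P^{(e)}(j)\rangle},\quad C_o=\overline{\langle O_P^{(o)}(j)\rangle},\quad C_S=\overline{\langle s_0O_P^{(e)}(j)s_j\rangle},\quad C_{DW}=\overline{(-1)^j\langle s_0s_j\rangle}.
$$

Here $C_S$ is the usual two-ended string order.

Let $T$ be the translation $s_i\mapsto s_{i+1}$, acting on $L^2(\mu)$. We call $\mu$ *period doubled* if $T$ has the eigenvalue $-1$. We call it *insulating* if $\Sigma_j=s_0+\dots+s_{j-1}$ satisfies $\sup_j\langle\Sigma_j^2\rangle<\infty$.

**Theorem 1 (selection rules).** *For every translation-invariant law the four limits exist and are nonnegative. Moreover:*

*(a) $C_e+C_o\le1$ and $|C_S-C_{DW}|\le1-C_o$.*

*(b) An insulating law with $C_o>0$ is period doubled.*

*(c) If the law is ergodic and reflection invariant, then $C_eC_S=0$. If also $C_o>0$ and $C_e+C_S>0$, the law is period doubled. Its two components are symmetric about sites when $C_S>0$, and about bonds when $C_e>0$.*

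*Proof.* Put $\xi_e=(-1)^{s_0}$, $\xi_o=-\xi_e$ and $W=\xi_eT$. Then $W$ is unitary and $W^j=O_P^{(e)}(j)T^j$. Let $\Pi_\pm$ project on its eigenvalues $\pm1$. Von Neumann's ergodic theorem gives

$$
C_e=\|\Pi_+1\|^2,\qquad C_o=\|\Pi_-1\|^2,\qquad C_S=\|\Pi_+s_0\|^2 .
$$

Likewise, $C_{DW}$ is the squared norm of the projection of $s_0$ on the eigenspace $T=-1$.

(a) The first inequality follows from $\Pi_+\Pi_-=0$. For the second, average over $j$ the bound

$$
|\langle s_0O_P^{(e)}(j)s_j\rangle-(-1)^j\langle s_0s_j\rangle|\le\langle1-O_P^{(o)}(j)\rangle .
$$

(b) The functions $F_J=-J^{-1}\sum_{j=1}^J\Sigma_j$ are bounded in $L^2$ and obey $TF_J-F_J=s_0-T\Sigma_J/J$. A weak limit point $F$ thus satisfies $TF=F+s_0$, so $Te^{i\pi F}=\xi_ee^{i\pi F}$. The function $f=\Pi_-1$ is nonzero and satisfies $Tf=\xi_of$. Hence $e^{i\pi F}f$ is an eigenfunction of $T$ with eigenvalue $-1$.

(c) Fix $\nu\in\{e,o\}$. The product of two real solutions of $Tf=\xi_\nu f$ is $T$-invariant, hence constant. The solution space is therefore zero, or spanned by one function $f_\nu$ with values $\pm1$. Setting $f_\nu=0$ in the first case, we have

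$$
C_e=\langle f_e\rangle^2,\qquad C_S=\langle s_0f_e\rangle^2,\qquad C_o=\langle f_o\rangle^2 .
$$

Let $R$ be the reflection $s_i\mapsto s_{-i}$. Since $TRT=R$ and $R\xi_\nu=\xi_\nu$, the function $RTf_\nu$ is again a solution. So there is a sign $\eta_\nu$ with

$$
Rf_\nu=\eta_\nu\xi_\nu f_\nu=\eta_\nu Tf_\nu .
$$

Invariance of $\mu$ and the identity $s_0\xi_e=-s_0$ give

$$
\langle f_\nu\rangle=\eta_\nu\langle f_\nu\rangle,\qquad\langle s_0f_e\rangle=-\eta_e\langle s_0f_e\rangle .
$$

Thus $C_e>0$ forces $\eta_e=1$, while $C_S>0$ forces $\eta_e=-1$. They cannot both hold.

If in addition $C_o>0$, then $\eta_o=1$, and $\chi=f_ef_o$ satisfies $T\chi=-\chi$ and $R\chi=-\eta_e\chi$. The two components $(1\pm\chi)\mu$ are invariant under $R$ when $\eta_e=-1$. When $\eta_e=1$ they are invariant under the bond reflection $TR$. ∎

Part (b) adapts the argument of Aizenman, Goldstein and Lebowitz [15], which by itself gives no constraint at integer filling. Part (c) makes exact the role of inversion found by bosonization in [2]. It needs neither a gap nor particle-hole symmetry, which Eq. (2) lacks. The outcome is Table I.

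| | SF | MI | HI | PSF | DW | bond order |
|---|---|---|---|---|---|---|
| $C_e$ | 0 | $>0$ | 0 | 0 | 0 | $>0$ |
| $C_S$ | 0 | 0 | $>0$ | 0 | $>0$ | 0 |
| $C_o$ | 0 | 0 | 0 | $>0$ | $>0$ | $>0$ |

*Table I. All patterns allowed for an ergodic, reflection-invariant law. The first five are those of [6]. The last two force period doubling.*

Symmetry cannot remove the last column. Take independent dimers, each in the configuration $11$ with probability $p$ and otherwise in $20$ or $02$ with equal probability. Averaging over the two dimerizations gives $C_e=p^2$ and $C_o=(1-p)^2$.

We will also use the gaps

$$
\Delta_\alpha=E(N+\alpha)+E(N-\alpha)-2E(N),\qquad\alpha=1,2,
$$

where $E(N)$ is the lowest energy with $N$ bosons.

## IV. RESULTS

Both signs of $U$ are treated by one method. Call a site a *defect* if $n_i$ is even in the repulsive regime, and if $n_i$ is odd in the attractive regime. In either case a hop changes the status of both its sites. The relevant parity of a set $A$ is

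$$
O_A=(-1)^{\text{number of defects in }A}.
$$

For occupation configurations $n,n'$, the Dyson series reads

$$
\langle n'|e^{-\beta H}|n\rangle=\sum_{q\ge0}(-1)^q\sum_{\ell_1,\dots,\ell_q}\int_{0<\tau_1<\dots<\tau_q<\beta}\langle n'|e^{-(\beta-\tau_q)D}h_{\ell_q}\cdots h_{\ell_1}e^{-\tau_1D}|n\rangle\,d\tau . \tag{3}
$$

It converges absolutely, so its terms may be regrouped.

For each term, draw a vertical segment wherever a site is a defect, and a horizontal segment at each hop. Exactly one vertical segment ends at each end of a hop. The picture therefore consists of disjoint closed loops and of open lines ending at times $0$ or $\beta$. An open line is *crossing* if it joins time $0$ to time $\beta$.

Let $\mathcal K$ be a span of configurations that is invariant under all hops and in which the number of defects has a fixed parity. Let $P_X$ project on the configurations in which every site of $X$ is a defect. Our hypothesis is that freezing defects costs energy:

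$$
\langle\phi|H|\phi\rangle\ \ge\ E_*+\tfrac u2|X|\qquad\text{for all normalized }\phi\in P_X\mathcal K . \tag{F}
$$

This is required only when $|X|$ has the same parity as the number of defects. Throughout, $u>8zt$ and

$$
g=\sqrt{u(u-8zt)} .
$$

**Lemma 1.** *Assume (F). If every nonzero term of Eq. (3) in $\mathcal K$ has at least $k$ crossing lines, then $H\ge E_*+kg/2$ on $\mathcal K$.*

*Proof.* Let $\Gamma$ be a union of lines and loops, with hops on $\ell_1,\dots,\ell_q$ at times $\tau_1<\dots<\tau_q$. Put $\tau_0=0$ and $\tau_{q+1}=\beta$. Let $X_r$ be the set of sites that $\Gamma$ occupies between $\tau_r$ and $\tau_{r+1}$.

A picture contains $\Gamma$ as a union of components exactly when it contains these hops and, in each interval, the sites of $X_r$ are defects touched by no other hop. Now $P_Xh_\ell P_X$ vanishes if $\ell$ meets $X$, and equals $h_\ell P_X$ otherwise. The sum over all other hops is therefore

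$$
(-1)^q\langle n'|G_qh_{\ell_q}\cdots G_1h_{\ell_1}G_0|n\rangle,\qquad G_r=P_{X_r}e^{-(\tau_{r+1}-\tau_r)P_{X_r}HP_{X_r}} . \tag{4}
$$

Take $\Gamma$ to be the union of all open lines, so that each term of Eq. (3) is counted once. A closed loop meets a generic time slice in an even number of sites. Hence $|X_r|$ has the parity required in (F), and the operator in Eq. (4) has norm at most

$$
e^{-\beta E_*}(2t)^qe^{-u|\Gamma|/2} \tag{5}
$$

on $\mathcal K$, where $|\Gamma|$ is the total vertical length.

It remains to sum over $\Gamma$. Apart from the factor $e^{-\beta E_*}$, the bound (5) factorizes over lines, and we may ignore their avoidance constraints. Consider a line that starts at a given site and time and ends a time $\theta\ge0$ later. If it has $q$ hops, it is specified by one of at most $z^q$ walks and by the signed durations $\theta_0,\dots,\theta_q$ of its vertical segments. These sum to $\theta$, and the integration measure is $d\theta_0\cdots d\theta_{q-1}$.

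For $0\le a<g/2$ we have

$$
e^{-u|\theta_q|/2}\le e^{-a\theta_q}=e^{-a\theta}\prod_{r<q}e^{a\theta_r}.
$$

So the lines with $q$ hops have total weight at most $e^{-a\theta}\rho_a^q$, where

$$
\rho_a=2zt\int_{\mathbb R}e^{-u|x|/2+ax}\,dx=\frac{8ztu}{u^2-4a^2}<1 . \tag{6}
$$

After summing over $q$, a crossing line contributes at most $e^{-a\beta}/(1-\rho_a)$. Any other line contributes at most $1/(1-\rho_a)$.

There are at most $L$ open lines, and the number of ways to pair their endpoints is independent of $\beta$. Thus

$$
\operatorname{Tr}_{\mathcal K}e^{-\beta H}\le C\,e^{-\beta(E_*+ka)}
$$

with $C$ independent of $\beta$. Let $\beta\to\infty$ at fixed $L$, and then $a\uparrow g/2$. ∎

**Lemma 2.** *Suppose that the $N$-particle sector has an even number of defects and satisfies (F) with $E_*=E(N)$. Then every ground state $\psi$ of this sector obeys*

$$
\langle O_A\rangle\ \ge\ \frac{g^2-4t^2|\partial A|^2}{g^2+4t^2|\partial A|^2}, \tag{7}
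$$

$$
|\langle b_x^\dagger b_y\rangle|\ \le\ \frac{2\,(8zt/u)^{d(x,y)}}{1-8zt/u}\qquad(x\ne y). \tag{8}
$$

*Here $A$ is any set of sites, $\partial A$ is the set of links leaving it, and $d$ is the graph distance.*

*Proof.* Write $H=H'+h_\partial$, where $h_\partial$ is the hopping on $\partial A$, and put $Q=(1-O_A)/2$. The operator $H'$ commutes with $Q$, whereas $h_\partial$ exchanges the ranges of $Q$ and $1-Q$. Since $H'=(H+O_AHO_A)/2$ and $O_A$ is diagonal, $H'$ also satisfies (F).

On the range of $Q$, both $A$ and its complement contain an odd number of defects. No line of $H'$ passes from one to the other, and a line returning to time $0$ uses two endpoints there. Each part therefore contains a crossing line. Lemma 1 with $k=2$ gives $H'\ge E(N)+g$ on this range.

Applying $Q$ to the eigenvalue equation gives $(H'-E(N))Q\psi=-h_\partial(1-Q)\psi$. Hence

$$
g\,\|Q\psi\|\le2t|\partial A|\,\|(1-Q)\psi\| .
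$$

Equation (7) follows from $\langle O_A\rangle=\|(1-Q)\psi\|^2-\|Q\psi\|^2$.

For Eq. (8), expand

$$
\langle b_x^\dagger b_y\rangle=e^{\beta E(N)}\langle\psi|e^{-\beta H/2}\,b_x^\dagger b_y\,e^{-\beta H/2}|\psi\rangle .
$$

The insertion acts as one extra hop between $x$ and $y$, of norm $2$. There are two cases.

If the insertion lies on an open line, take $\Gamma$ to be all open lines. Removing the insertion cuts its line into two, each spanning a time $\beta/2$. By Eq. (6), these terms are $O(e^{-a\beta})$ at fixed $L$ and vanish as $\beta\to\infty$.

Otherwise take $\Gamma$ to be the closed loop through the insertion. Its slices are even. Equation (4) is linear in the boundary states, so the norm bound (5) applies directly between $\langle\psi|$ and $|\psi\rangle$, with an extra factor $2$. The rest of the loop is a line from $x$ to $y$ with at least $d(x,y)$ hops. These terms sum to at most $2\sum_{q\ge d(x,y)}\rho_0^q$, which is Eq. (8). ∎

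An interval on the ring has $z=2$ and $|\partial A|=2$, so the right side of Eq. (7) is $c(u)$. It remains to verify (F).

### A. Repulsive U Regime

Here the defects are the empty and the doubly occupied sites, and $O_A$ is the even parity.

**Theorem 2.** *Let $w_i=0$ and $u=U-2\max_i\sum_j|V_{ij}|>8zt$. At $N=L$ one has $\Delta_1\ge g$, and every ground state satisfies Eqs. (7) and (8). On the ring with $U\ge17t+4|V|$, every unit-filling limit law has $C_e\ge c(u)>0$. If it is ergodic, then $C_S=0$.*

*Proof.* The operator $P_XHP_X$ conserves each $s_i$ with $i\in X$, so we may take these to be fixed in $\phi$. Reset them to zero. The expectation of the hopping is unchanged, and the on-site energy falls by $U|X|/2$. The remaining interaction changes by at most $\sum_{i\in X}\sum_j|V_{ij}|$. Hence (F) holds in every sector with $E_*=\min_NE(N)$.

By charge conservation at each hop, $s_i$ keeps its sign along a line except where the line reverses its time direction. A line with both ends at time $0$ thus contributes zero to $\sum_is_i=N-L$. For $N\neq L$ there must be a crossing line, and Lemma 1 gives $E(N)\ge E_*+g/2$.

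It follows that $E_*=E(L)$ and $\Delta_1\ge g$. Lemma 2 and Theorem 1(c) give the rest. ∎

A Mott region at large $U$ is also accessible to standard expansions [7]. Theorem 2 supplies an explicit region and the exact vanishing of the string order.

### B. Attractive U Regime

Now the defects are the singly occupied sites, and $O_A$ is the odd parity.

**Theorem 3.** *Let $V_{ij}\ge-v$ for all $i\neq j$, with $v\ge0$, and let $u=-U-v>8zt$. The potentials $w_i$ are arbitrary. For every even $N$, every ground state satisfies Eqs. (7) and (8). In particular, Eq. (1) holds. For every odd $N$,*

$$
E(N)\ \ge\ \tfrac12\,[E(N+1)+E(N-1)]+\tfrac12\,g . \tag{9}
$$

*Consequently $\Delta_1\ge g+\Delta_2/2$ for even $N$ with $0<N<2L$.*

*Proof.* Let $\phi$ have $N$ particles, with $n_i=1$ on a nonempty set $X$ and $|X|\equiv N$ mod $2$. For $\sigma\in\{\pm1\}^X$, let $\phi_\sigma$ be obtained by resetting $s_i=\sigma_i$ on $X$. Hops that touch $X$ have zero expectation in both states, and the other hops are unaffected. Therefore

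$$
\langle H\rangle_{\phi_\sigma}-\langle H\rangle_\phi=\frac U2|X|+\sum_{\substack{i<j\\ i,j\in X}}V_{ij}\sigma_i\sigma_j+\sum_{i\in X}\sigma_i\Big(w_i+\sum_{j\notin X}V_{ij}\langle s_j\rangle_\phi\Big).
$$

Average uniformly over the $\sigma$ with $\sum_i\sigma_i=0$ if $N$ is even, or with $\sum_i\sigma_i=\pm1$ if $N$ is odd. The last sum averages to zero.

Squaring the constraint shows that $\sigma_i\sigma_j$ averages to $-1/(|X|-1)$ in the even case and to $-1/|X|$ in the odd case. There are $|X|(|X|-1)/2$ pairs, so the middle sum averages to at most $v|X|/2$. The average of $\langle H\rangle_{\phi_\sigma}$ is thus at most $\langle H\rangle_\phi-u|X|/2$.

By the variational principle, the same average is at least

$$
E_*=\begin{cases}E(N),&N\text{ even},\\ \tfrac12[E(N+1)+E(N-1)],&N\text{ odd}.\end{cases}
$$

This proves (F), the case $X=\emptyset$ being trivial.

For even $N$, Lemma 2 applies. For odd $N$ the number of defects is odd, so some line crosses, and Lemma 1 gives Eq. (9). Adding Eq. (9) for $N+1$ and $N-1$ gives the bound on $\Delta_1$. ∎

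The theorem allows traps, disorder, magnetic fluxes, and repulsion of any strength and range. On the ring, the sum of $\Delta_2$ over even $N$ telescopes to a bounded quantity. Averaged over fillings, $\Delta_2$ is therefore $O(1/L)$ while $\Delta_1\ge g-O(1/L)$. This is the pattern of $\Delta_1$ and $\Delta_2$ assigned to the PSF in [6].

At unit filling we can say more.

**Theorem 4.** *Consider the ring with $N=L$ even and $U\le-17t+\min(V,0)$.*

*(a) Every limit law has $C_o\ge c(u)>0$, and is either period doubled or not insulating. An ergodic limit law that is not period doubled has exactly the PSF pattern $C_e=C_S=0<C_o$.*

*(b) Along the curve $V=-t^2/|U|$, any choice of limit laws satisfies $(C_e,C_S,C_o)\to(0,0,1)$ as $U\to-\infty$.*

*Proof.* Part (a) combines Theorems 1 and 3. For (b), Eq. (1) gives $C_o\to1$. By Theorem 1(a), it suffices to show that $C_{DW}\to0$. We do so through the familiar second-order reduction to a spin-1/2 chain.

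Set $t=1$, $\lambda=|U|$ and $p_i=1-s_i^2$. Dropping a constant,

$$
H=\frac\lambda2\sum_ip_i+\sum_\ell h_\ell-\frac1\lambda\sum_is_is_{i+1}.
$$

Let $e_\lambda$ be its ground-state energy per site in the chosen thermodynamic limit. Equation (7) for a single site gives $\langle p_i\rangle=O(\lambda^{-2})$.

For $\ell=\{i,i+1\}$, let $\pi_\ell$ project on configurations with defects at $i,i+1$ and none at $i-1,i+2$. Then $\sum_ip_i\ge2\sum_\ell\pi_\ell$. The operator $h_\ell-\pi_\ell h_\ell-h_\ell\pi_\ell$ connects only configurations that both have a defect among these four sites, so its expectation is $O(\lambda^{-2})$. Completing a square gives

$$
\lambda\pi_\ell+\pi_\ell h_\ell+h_\ell\pi_\ell\ge-\lambda^{-1}h_\ell\pi_\ell h_\ell .
$$

Hence

$$
\lambda e_\lambda\ge-\langle h_\ell\pi_\ell h_\ell+s_is_{i+1}\rangle-O(\lambda^{-1}). \tag{10}
$$

On defect-free configurations identify $s_i$ with the Pauli matrix $\sigma_i^z$. There

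$$
-(h_\ell\pi_\ell h_\ell+s_is_{i+1})=-1+h_{XX},\qquad h_{XX}=-\sigma_i^x\sigma_{i+1}^x-\sigma_i^y\sigma_{i+1}^y .
$$

For an upper bound, use a product of unit-filling ground states on blocks of fixed even length $m$. Hops between blocks have zero expectation, and each junction costs at most $1/\lambda$. Within a block, second-order degenerate perturbation theory gives $\lambda^{-1}\sum(-1+h_{XX})$, with error $O_m(\lambda^{-2})$. Letting $\lambda\to\infty$ and then $m\to\infty$ yields

$$
\limsup_{\lambda\to\infty}\lambda e_\lambda\le-1+e_{XX},
$$

where $e_{XX}$ is the minimal energy density of the XX chain.

Together with Eq. (10), this shows that every limit point of our states is a translation-invariant, defect-free state of XX energy density $e_{XX}$. Such a minimizer is a ground state [16], and the XX chain has exactly one ground state [17]. It is the half-filled Fermi sea, whose $\sigma^z$ correlations decay, so it has $C_{DW}=0$.

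Finally, the ergodic theorem gives

$$
C_{DW}=\inf_J\Big\langle\Big(J^{-1}\sum_{j=0}^{J-1}(-1)^js_j\Big)^2\Big\rangle .
$$

This is an infimum of local expectations, hence upper semicontinuous in the state. Therefore $C_{DW}\to0$ along the curve. ∎

Part (a) excludes translation-invariant Mott and Haldane insulators from the whole region, however large $V$ is. Part (b) shows that the odd parity order is not a by-product of a strong density wave.

Our thresholds are not optimal. In the chain, odd parity order is already seen numerically at $U=-6.5t$ [6]. On the square lattice with $V\ge0$, Eqs. (8) and (9) hold for $U<-32t$, while the numerical transition at $V=0$ and unit filling lies near $-17.65t$ [5].

Equation (9) is, however, sharp to first order in $t$. On a $z$-regular lattice with uniform hopping and $V_{ij}=w_i=0$, take $N=2L-1$. The single hole hops with amplitude $2t$, so the odd-even energy difference is $|U|/2-2zt+O(t^2/|U|)$. This agrees with the expansion of $g/2$.

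On a periodic ladder with $M$ legs, a brane has $|\partial A|=2M$ and $z\le4$. Equation (7) then proves the odd brane parity order of [5] for $u\ge(32+4M)t$.

The proofs of Eq. (7) also apply to the fermionic Hubbard model. There too $\|h_\ell\|\le2t$, and resetting the frozen sites leaves even operators on the other sites unchanged. For $|U|\ge17t$ in one dimension, this proves the charge parity order at half filling ($U>0$) and the spin parity order ($U<0$) proposed in [18]. Strong-coupling gaps for that model are due to Grover [13].

## V. CONCLUSIONS

We have proved that odd parity order is present in the constrained extended Bose-Hubbard chain throughout an explicit, unbounded region of attractive couplings. The bound is uniform in the length of the string, the size of the system and the filling, and it does not require a neutral gap. The even parity obeys the same bound in an explicit Mott region. For ergodic states, symmetry restricts the three orders to the six patterns of Table I.

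Several parts of the picture in [6] remain unproved. We have not established the SF or HI phases, or located the transitions. In the paired region at unit filling, we have not excluded period doubling at any given finite coupling, although Theorem 4(b) shows that the DW order tends to zero along a curve. Our threshold for the brane parity grows with the width of the ladder, so a perimeter law in two dimensions remains open. All statements concern ground states.
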